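\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{The smallest Quantum Hall Effect on each even dimensional sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Meng constructed a Quantum Hall Effect on every even sphere $S^{2n}$, with gauge group $\Spin(2n)$ and a configuration space of dimension $n(n+1)$. We determine the limiting spectrum for an arbitrary compact gauge group and an arbitrary gauge field, and use it to decide whether a smaller model exists. No symmetry is assumed. For $2n\ge 8$, an energy gap forces the gauge algebra to contain $\mathfrak{so}(2n)$ and the configuration space to have dimension at least $n(n+1)$. Equality forces Meng's isospin space and Meng's bundle, apart from a two-fold ambiguity in the bundle when $n\equiv1 \pmod 4$. The six-sphere is the only sphere on which the dimension can be lowered. There the minimum is $10$ instead of $12$, and the octonions supply a model that attains it.
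\end{abstract}

\section{Introduction}

Haldane's spherical model \cite{Hal} of the Quantum Hall Effect (QHE) was carried to $S^4$ by Zhang and Hu \cite{ZH}, to $S^8$ by Bernevig, Hu, Toumbas and Zhang \cite{BHTZ}, and to every $S^{2n}$ by Meng \cite{Meng}; see also \cite{HK}. In these models the particle carries an isospin that grows with the radius. It therefore moves in a configuration space larger than the sphere. Meng found that the flat limit is a sum of $n$ planar Landau Hamiltonians, and that the configuration space has dimension $n(n+1)$.

This dimension is quadratic in $n$, and one may ask whether another gauge field would do better. A $14$-dimensional liquid on $S^8$ is obtained in \cite{BHTZ} by imposing an extra constraint on the wave-functions, and a footnote in \cite{Meng} proposes smaller configuration spaces in all dimensions divisible by eight. Here we find the exact minimum over all gauge fields, in every dimension.

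The argument has two steps. First we extend the flat limit of \cite{Meng} to an arbitrary gauge field. This shows that a gap can survive the limit only if the connection is {\it fat} along the isospin orbit, in the sense of Weinstein \cite{We}. Then we find the topological restrictions on such connections over a sphere.

The first step adapts known methods. For line bundles, much finer results are due to Charles \cite{Ch} and Kordyukov \cite{Ko}. A calculus for large representations is developed in \cite{CL}, and the flat limit on $S^4$ is studied in \cite{EP}.

The second step is the main contribution. Homogeneous fat connections were described by Lerman \cite{Le}; see also \cite{KTW}. The general obstruction known so far is the non-vanishing of Weinstein's characteristic numbers, which Florit and Ziller \cite{FZ} computed for the classical groups and $G_2$. It allows a configuration space of dimension $4n-2$, with gauge group $\SU(n)$, so it gives only a linear bound. The closest rigidity theorem we know is that of Derdzi\'nski and Rigas \cite{DR}, on $S^3$-bundles over $S^4$. Our method is a fibred version of the divisibility argument that rules out almost complex structures on $S^{2n}$ for $n\ge4$, which goes back to Borel and Serre \cite{BS}.

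\section{QHE on flat spaces as a limit}

Let $M$ be a closed connected Riemannian manifold and $G$ a compact connected Lie group. Let $P\to M$ be a principal $G$-bundle with a connection $A$ of curvature $\Omega$. An invariant inner product on the Lie algebra $\mathfrak g$ identifies weights with elements of $\mathfrak g$. Fix a dominant weight $\lambda$, and let $V_k$ be the irreducible representation of highest weight $k\lambda$. We call these data a {\it model}. Its Hamiltonians are
\begin{equation}
\hat H_k=\frac1k\,d_A^\dag d_A\qquad\hbox{on sections of }P\times_GV_k .
\end{equation}
The factor $1/k$ has the effect of enlarging $M$ by $\sqrt k$. Thus $k\to\infty$ is the thermodynamic limit of \cite{Meng}, where $k=2I$.

A model is {\it gapped} if there are $0\le a<b$ such that, for infinitely many $k$, the operator $\hat H_k$ has an eigenvalue in $[0,a]$ and none in $(a,b)$. This is the weakest requirement for filled levels to be incompressible.

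The classical isospin ranges over the adjoint orbit $F=G/G_\lambda$, and $\dim V_k$ grows like $k^{\dim_\C F}$. The {\it configuration space} is $Z=P/G_\lambda$. A point $z\in Z$ consists of a point $x\in M$ and an isospin direction $\mu$ over $x$. It determines the two-form $B_z=\langle\mu,\Omega_x\rangle$ on $T_xM$, and hence a flat Landau Hamiltonian
\begin{equation}
L_z=-\sum_a\Big(\partial_a+\frac i2\sum_c(B_z)_{ca}\,y^c\Big)^2\qquad\hbox{on }L^2(T_xM).
\end{equation}
Let $\pm ib_j(z)$, with $b_j\ge0$, be the pairs of eigenvalues of $B_z$. If $B_z$ is non-degenerate, the spectrum of $L_z$ consists of the numbers $\sum_j(2m_j+1)b_j(z)$ with integers $m_j\ge0$. Otherwise it is the half-line starting at $\sum_jb_j(z)$. Put
\[
\Sigma=\bigcup_{z\in Z}\mathrm{spec}\,L_z .
\]
The description just given and the compactness of $Z$ show that $\Sigma$ is closed.

\medskip
{\bf Theorem 1 (the flat limit).} {\it If $E\in\Sigma$, then $\mathrm{dist}(E,\mathrm{spec}\,\hat H_k)\to0$. Conversely, every limit of eigenvalues of $\hat H_k$, along a sequence $k\to\infty$, lies in $\Sigma$.}
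\medskip

The proof is in Appendix A. It follows that a model is gapped exactly when $\Sigma$ is not an interval.

Suppose that $B_{z_0}$ is degenerate for some $z_0$. The continuous function $\sum_jb_j$ on the connected space $Z$ takes every value between its minimum and its value at $z_0$. All larger numbers lie in the spectrum of $L_{z_0}$, so $\Sigma$ is a half-line. Therefore {\it in a gapped model $B_z$ is non-degenerate for every $z\in Z$.} A model with this last property is called {\it fat}. In particular, no model in odd dimension is gapped.

\section{QHE on even dimensional spheres}

From now on $M=S^{2n}$, and we write
\[
d=\tfrac12\dim Z=n+\dim_\C F .
\]

Consider first a sphere $K/G$ with its canonical connection. Then $B_z(X,Y)=-\langle\mu,[X,Y]\rangle$. The frequencies $b_j$ are therefore the numbers $|\langle\lambda,e_j\rangle|$, where $\pm e_j$ are the weights of the tangent representation \cite{Le}.

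For $K/G=\Spin(2n+1)/\Spin(2n)$ and $\lambda=(\frac12,\dots,\frac12)$, all frequencies equal $\frac12$. Theorem 1 gives $\Sigma=\{q+\frac n2:q=0,1,\dots\}$, which is the flat spectrum of \cite{Meng}. The isospin space is
\[
\Gamma_n=\SO(2n)/\mathrm U(n),
\]
and $d=n(n+1)/2$.

The round six-sphere is also $G_2/\SU(3)$. Let $e_1,e_2,e_3$ be the weights of $\C^3$, normalized by $|e_j|^2=\frac23$, and take $\lambda=e_1$. The frequencies are $\frac23,\frac13,\frac13$, so
\[
\Sigma=\{\tfrac43+\tfrac23q:\ q=0,1,\dots\}.
\]
This model is gapped. It has $F=\C P^2$ and $d=5$, against $d=6$ for Meng's model on $S^6$. Its configuration space $G_2/\mathrm U(2)$ is the reduced twistor space of $S^6$ (see \cite{LP}), and its fatness is a case of Lerman's criterion.

No other sphere admits such a reduction. To state this, assume $n\ge2$ and replace $G$ by a finite cover that is a product of a torus and simply connected simple groups. The bundle $P$ lifts and splits accordingly.

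\medskip
{\bf Theorem 2 (main results for QHE on even dimensional spheres).} {\it Consider a gapped model on $S^{2n}$, or more generally a fat one. The metric, the compact gauge group, the bundle and the connection are arbitrary.
\begin{enumerate}
\item One has $d\ge n(n+1)/2$ if $n\ne3$, and $d\ge5$ if $n=3$. Both bounds are attained by gapped models.
\item If $n\ge4$, then $G$ has a factor $\Spin(2n)$ on which $\lambda$ is non-zero.
\item If $n\ge4$ and $d=n(n+1)/2$, then $\lambda$ vanishes on all other simple factors, and $F\cong\Gamma_n$. If $n\not\equiv1\pmod4$, the $\Spin(2n)$-component of $P$ is the spin frame bundle of $S^{2n}$, up to an automorphism of $\Spin(2n)$. If $n\equiv1\pmod 4$, it is, up to an automorphism, one of the two bundles of Euler number $2$.
\end{enumerate}}
\medskip

The examples above attain the bounds, and the bound for $n=1$ is trivial. The lower bounds, part 2 and the identification of $F$ are proved in Appendix B. The bundle is identified in Appendix C.

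The mechanism is as follows. The forms $B_z$ make the tangent bundle of the sphere complex once it is pulled back to $Z$. Its top Chern class is then twice a generator. Almost every characteristic class of a gauge field on $S^{2n}$ is divisible by a suitable odd prime, and so cannot produce this number $2$. The only exception is the Euler class of $\Spin(2n)$, and it can contribute only if the isospin orbit is large.

\section{Conclusion}

The least dimension of the configuration space of a gapped model is
\[
2,\ 6,\ 10,\ 20,\ 30,\ 42,\ \dots\qquad\hbox{on}\qquad S^2,\ S^4,\ S^6,\ S^8,\ S^{10},\ S^{12},\ \dots
\]
For $n\ge4$, the isospin multiplicity must grow at least like $k^{n(n-1)/2}$. In particular, no gauge field alone gives a gapped $14$-dimensional liquid on $S^8$, so a further ingredient such as the constraint in \cite{BHTZ} is unavoidable. Meng showed that division algebras are not needed for the existence of the QHE. We find that they lower its cost exactly once, in dimension six.

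Our results concern the single-particle gap, and say nothing about interacting liquids. They determine the bundle but not the connection, since fatness is an open condition. For $n\equiv1\pmod4$, $n\ge5$, we have not decided whether the second bundle of Euler number $2$ carries a fat connection.

\appendix

\section{Proof of Theorem 1}

\subsection{Coherent states}

For $X\in\mathfrak g$, let $\tau(X)$ be the action of $X$ on $V_k$ divided by $ik$. It is hermitian, and $\|\tau(X)\|\le|\lambda||X|$. Let $v$ be a unit highest weight vector. By Schur orthogonality,
\[
(Jw)(g)=\sqrt{\dim V_k}\,\langle gv,w\rangle
\]
defines an isometry $J:V_k\to L^2(G)$.

Let $X_a$ be an orthonormal basis of $\mathfrak g$, and let $\rho$ be half the sum of the positive roots. We have $\sum_a\tau(X_a)^2=|\lambda|^2+2\langle\lambda,\rho\rangle/k$ and $\tau(g\lambda)gv=|\lambda|^2gv$. Expanding the squares gives
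\begin{align}
\sum_a\big\|\tau(X_a)gv-\langle g\lambda,X_a\rangle gv\big\|^2&=\frac{2\langle\lambda,\rho\rangle}{k},\label{coh1}\\
\sum_a\big\|J\tau(X_a)w-\langle g\lambda,X_a\rangle Jw\big\|_{L^2(G)}^2&=\frac{2\langle\lambda,\rho\rangle}{k}\|w\|^2.\label{coh2}
\end{align}

\subsection{Localization}

Near $x\in M$, use normal coordinates multiplied by $\sqrt k$, denoted $y$, and the radial gauge. On the ball $|y|\le r$,
\begin{equation}\label{local}
\hat H_k=-\sum_a\Big(\partial_a+\frac i2\sum_c\tau(\Omega_{ca})y^c\Big)^2+R_k .
\end{equation}
Here $R_k$ has order two, and its coefficients have operator norm at most $C_rk^{-1/2}$, uniformly in $x$. The volume form is Euclidean up to a factor $1+O_r(k^{-1})$. The principal part is close to the scalar Laplacian and the other coefficients are bounded. Hence, for large $k$ and $s$ supported in this ball,
\begin{equation}\label{ell}
\|s\|_{H^2}\le C_r\big(\|\hat H_ks\|+\|s\|\big).
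\end{equation}

Let $E\in\mathrm{spec}\,L_z$, where $z=(x,g\lambda)$, and let $\delta>0$. Choose a compactly supported smooth $\varphi$ of norm one with $\|(L_z-E)\varphi\|\le\delta$. By (\ref{coh1}) and (\ref{local}), the section $s=\varphi\otimes gv$ satisfies
\[
\|(\hat H_k-E)s\|\le(\delta+O(k^{-1/2}))\|s\|.
\]
This proves the first assertion.

Now let $\hat H_ks=E_ks$ with $E_k\to E$, and fix $r\ge1$. For large $k$, choose functions $\chi_\nu$ with $\sum\chi_\nu^2=1$, supported in balls of radius $r/\sqrt k$ with bounded overlap, such that $|\nabla\chi_\nu|\le C\sqrt k/r$ and $|\Delta\chi_\nu|\le Ck/r^2$. Since $\|d_As\|^2=kE_k\|s\|^2$,
\[
\sum_\nu\|(\hat H_k-E_k)\chi_\nu s\|^2\le C^2r^{-2}\|s\|^2=C^2r^{-2}\sum_\nu\|\chi_\nu s\|^2 ,
\]
with a new $C$ independent of $r$ and $k$. So some $s'=\chi_\nu s\ne0$ satisfies $\|(\hat H_k-E_k)s'\|\le Cr^{-1}\|s'\|$.

Apply $J$ pointwise, and put $s'_g(y)=(Js'(y))(g)$. By (\ref{coh2}), (\ref{local}) and (\ref{ell}),
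\[
\int_G\big\|(L_{(x,g\lambda)}-E_k)s'_g\big\|^2dg\le\big(Cr^{-1}+C_rk^{-1/2}\big)^2\int_G\|s'_g\|^2dg .
\]
Hence $\mathrm{dist}(E_k,\Sigma)\le Cr^{-1}+C_rk^{-1/2}$. Letting $k\to\infty$ and then $r\to\infty$ gives $E\in\Sigma$. \hfill$\square$

\section{The gauge group and the isospin space}

\subsection{Generalities}

Let $n\ge2$ and let the model be fat. Torus bundles over $S^{2n}$ are trivial, and simple factors on which $\lambda$ vanishes do not affect $Z$. For the topology we may thus take $G=\prod G_i$ and $P=\prod P_i$ (fibre product), with $G_i$ simply connected and simple and $\lambda_i\ne0$.

Let $T=\prod T_i$ be a maximal torus, and put $Y=P/T$ and $Y_i=P_i/T_i$. These spaces and $Z$ have cells of even dimension only, and the Leray--Hirsch theorem applies to each. The map $H^*(Z)\to H^*(Y)$ is injective. A generator $u$ of $H^{2n}(S^{2n};\Z)$ pulls back to an indivisible class. We say that a class in $H^{2j}$ has {\it degree} $j$. Below degree $n$, restriction to a fibre is an isomorphism.

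A polynomial in the weights defines a class on $Y$. We use the following results.
\begin{itemize}
\item[(F1)] A rational polynomial vanishes on $G/T$ exactly when it lies in the ideal $\mathcal I$ generated by the basic Weyl invariants. If $p$ is not a torsion prime of $G$, the basic invariants can be taken to be polynomial generators of $H^*(BG;\Z_{(p)})$, and they generate the ideal of $p$-integral elements of $\mathcal I$. The odd torsion primes are $3$ for $F_4,E_6,E_7$, and $3,5$ for $E_8$; the other simply connected simple groups have none \cite{Bo}.
\item[(F2)] The map from the representation ring of $G_\lambda$ to $K(G/G_\lambda)$ is onto \cite{Pi}.
\item[(F3)] On a finite complex with only even cells, the lowest non-zero term of the Chern character of a virtual bundle is integral \cite{AH}. In particular, $c_n$ of a bundle on $S^{2n}$ is divisible by $(n-1)!$.
\end{itemize}
A basic invariant $q$ defines a characteristic class $q(P)$ on $S^{2n}$, which vanishes unless $\deg q=n$.

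By fatness, the line bundle on $Z$ defined by $\lambda$ has symplectic curvature \cite{We}. So $\lambda^d\ne0$ on $Y$. As $d>\dim_\C F$, the polynomial $\lambda^d$ lies in $\mathcal I$. Therefore some basic invariant of degree $n$ has $q(P)\ne0$. For $n=2$ this shows that $F$ is not a point, so $d\ge3$. For $n=3$ it shows that some $G_i$ is $\SU(m)$ with $m\ge3$, so $d\ge5$.

Assume from now on that $n\ge4$. The forms $B_z$ give the pull-back of $TS^{2n}$ to $Z$ a complex structure. Call the resulting complex bundle $\cE$, and choose the sign of $u$ by the orientation of $\cE$. With $c(X)=\sum c_j(\cE)X^j$, we have
\begin{equation}\label{E}
c_n(\cE)=2u,\qquad c(X)c(-X)=1 .
\end{equation}
The second identity holds because $TS^{2n}\otimes\C$ is stably trivial.

By (F2) and the Leray--Hirsch theorem in $K$-theory,
\[
[\cE]=\alpha+\beta\eta .
\]
Here $\alpha$ is associated with a virtual representation of $G_\lambda$, the class $\beta$ is the Bott generator with $\ch\,\beta=u$, and $\eta\in K(Z)$. The Chern classes of $\beta\eta$ vanish in degrees $1,\dots,n-1$, and $c_n(\beta\eta)=\pm(n-1)!\,\mathrm{rank}(\eta)\,u$. So the integer polynomial $f=c_n(\alpha)$ lies in $\mathcal I$, and its value on $Y$ is $au$ with $a\equiv2\pmod{(n-1)!}$.

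Let $\alpha_i$ and $f_i=c_n(\alpha_i)$ be obtained by restricting to the $i$-th factor. The value of $f_i$ on $Y_i$ is $a_iu$ for an integer $a_i$. Write $f$ as a combination of basic invariants. Only the invariants of degree $n$ contribute to its value, and their coefficients are constants. Hence $a=\sum a_i$, and
\begin{equation}\label{sum}
\sum_ia_i\equiv2\pmod{(n-1)!}.
\end{equation}

\subsection{Factors other than $\Spin(2n)$}

Define an odd prime $p(n)\le n-1$ by
\[
\begin{array}{c|ccccc}
n&9,\,10&8,\,12,\,14&18,\,24,\,30&20&\hbox{all others}\\\hline
p(n)&5&7&11&13&3
\end{array}
\]

{\bf Lemma 1.} {\it If $G_i\ne\Spin(2n)$, then $p(n)$ divides $a_i$. If moreover $n=8$ and $G_i\ne F_4,E_6$, then $3$ divides $a_i$.}

\medskip
{\it Proof.} If $G_i$ has no basic invariant of degree $n$, then $a_i=0$. So assume that it has one.

{\it Classical groups.} At an odd prime, the basic invariants are Chern classes of the defining representation, together with the Euler class for $\Spin(2m)$. The Euler class has degree $m$, which is not $n$. By (F1) and (F3), every odd prime $p\le n-1$ divides $a_i$.

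The exceptional groups have the following degrees, the largest being the Coxeter number $h$:
\begin{gather*}
G_2:\ 2,6;\qquad F_4:\ 2,6,8,12;\qquad E_6:\ 2,5,6,8,9,12;\\
E_7:\ 2,6,8,10,12,14,18;\qquad E_8:\ 2,8,12,14,18,20,24,30 .
\end{gather*}

{\it Exceptional groups with $h>2n-2$.} Let $\mathcal I'$ be generated by the basic invariants of $G_i$ of degree less than $h$. The quotient by $\mathcal I'$ is a free module over $\Q[q_h]$. Its fibres over $q_h\ne0$ are reduced, because they are Weyl orbits of eigenvectors of a Coxeter element with eigenvalue $e^{2\pi i/h}$, and these vectors are regular \cite{Kos}. So $\mathcal I'$ is radical.

Put $g(X)=\sum_{j<n}c_j(\alpha_i)X^j$. On $G_i/T_i$ the class $\alpha_i$ agrees with $\cE$. By (\ref{E}), the coefficients of $g(X)g(-X)-1$ vanish there. They have degree at most $2n-2<h$, so they lie in $\mathcal I'$. An invertible polynomial over a reduced ring is constant. Hence $c_j(\alpha_i)\in\mathcal I'$ for $0<j<n$, and these classes vanish on $Y_i$. By (F3), $(n-1)!$ divides $a_i$.

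In the remaining cases $p=p(n)$ is not a torsion prime. By (F1), it suffices to show that the basic invariant $q_n$ satisfies $q_n(P_i)\equiv0\pmod p$. Products of classes of positive degree vanish on the sphere, so we may work modulo products.

{\it The cases}
\[
(F_4;\,n=8,12),\quad(E_6;\,n=8,9,12),\quad(E_7;\,n=18),\quad(E_8;\,n=18,20,24,30).
\]
In each of them, the mod $p$ decomposition of Mimura and Toda \cite{MT} has a factor $B(2n-2p+1,2n-1)$; see the table in \cite[\S1]{HKMO}. This is a sphere bundle over a sphere whose two cohomology generators are linked by the Steenrod operation $\cP^1$. Thus $q_n$ is a unit times $\cP^1q_{n-p+1}$, modulo $p$ and products. Since $q_{n-p+1}(P_i)=0$, the claim follows.

{\it The cases $(G_2;\,n=6)$ and $(E_7;\,n=10,12,14)$.} Let $W$ be the representation of dimension $7$ or $56$. Its weights generate the weight lattice. Write $c_n(W)=\kappa q_n+\hbox{products}$. By (F3), it suffices to show that $\kappa$ is prime to $p$. For this we find a point $v$ of the complexified Cartan subalgebra at which the weights are algebraic integers, the products vanish, and $c_n(W)$ is an integer prime to $p$.

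For $G_2$, let $(e_1,e_2,e_3)$ take the values $(1,\omega,\omega^2)$, with $\omega=e^{2\pi i/3}$. Then $q_2(v)=0$ and $c_6(W)(v)=-1$.

For $E_7$, use the Cartan subalgebra of $\mathfrak{sl}(8)\subset\mathfrak e_7$, on which the weights of $W$ are $\pm(x_j+x_l)$, $j<l$. For $n=10,12,14$ take $r=5,4,7$ respectively, and
\[
v=(1,\zeta,\dots,\zeta^{r-1},0,\dots,0),\qquad\zeta=e^{2\pi i/r}.
\]
A cyclic permutation multiplies $v$ by $\zeta$. So every invariant whose degree is not divisible by $r$ vanishes at $v$. By the list of degrees, all products of degree $n$ vanish at $v$. The sum of the $n$-th powers of the weights at $v$ is
\[
r^2\sum_{r\mid l}\binom nl-2^nr+2r(8-r),
\]
which equals $1260$, $-480$ and $53592$ in the three cases. By Newton's identity, $c_n(W)(v)$ equals $-126$, $40$ and $-3828$. These are prime to $5$, $7$ and $7$ respectively. \hfill$\square$

\medskip
Lemma 1 and (\ref{sum}) prove part 2 of Theorem 2.

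\subsection{Small orbits of $\Spin(2n)$}

Let $G_i=\Spin(2n)$, with standard coordinates $y_1,\dots,y_n$. Suppose that exactly $j$ coordinates of $\lambda_i$ vanish, say the first $j$, where $0\le j\le n-1$. The Lie algebra of the stabilizer lies in a copy of $\mathfrak{so}(2j)\oplus\mathfrak u(n-j)$. So the orbit $F_i$ satisfies
\begin{equation}\label{dim}
\dim_\C F_i\ge\frac{n(n-1)}2+\frac{j(2n+1-3j)}2 ,
\end{equation}
with equality exactly when the non-zero coordinates have equal absolute values.

\medskip
{\bf Lemma 2.} {\it If $3j\ge2n+1$, then every odd prime $p<j$ divides $a_i$.}

\medskip
{\it Proof.} Let $\sigma$ change the sign of $y_1$. The character $\alpha_i$ is invariant under even sign changes of $y_1,\dots,y_j$. So $\psi=\alpha_i-\sigma\alpha_i$ is odd in each of these variables, and
\[
\psi=w\prod_{l=1}^j(e^{y_l}-1),
\]
where $w$ is an integer combination of exponentials of half-integral linear forms.

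Put $N_m=m!\,\ch_m\psi$. It vanishes for $0<m<j$. For $m\ge j$, the polynomial $N_m/m$ is a sum of $p$-integral polynomials multiplied by numbers
\[
\frac{(m-1)!}{b_0!\,b_1!\cdots b_j!},\qquad b_0+\dots+b_j=m,\quad b_1,\dots,b_j\ge1 .
\]
Let $s$ denote the digit sum in base $p$. By Legendre's formula, such a number has $p$-adic valuation
\[
\frac{\sum_ls(b_l)-1-s(m-1)}{p-1}\ \ge\ \frac{j-1-s(m-1)}{p-1}.
\]

Let $j\le m\le n$, and write $m-1=bp+b'$ with $b\ge1$ and $0\le b'<p$. Since $p\ge3$,
\[
s(m-1)\le b+b'\le\tfrac35(m-1)\le\tfrac35(n-1)\le\tfrac9{10}(j-1).
\]
The valuation is therefore positive, and $p$ divides $N_m/m$ for all $1\le m\le n$. As $p$ is odd, the total Chern class $c(\psi)=\exp\sum_m(-1)^{m-1}N_m/m$ is congruent to $1$ modulo $p$ through degree $n$. Hence $f_i\equiv\sigma f_i\pmod p$.

The basic invariants are the Euler class $\chi=y_1\cdots y_n$ and $n-1$ Pontryagin classes. The involution $\sigma$ negates $\chi$ and fixes the others. Modulo the ideal of the Pontryagin classes, $f_i=g\chi$ with $g\in\Z_{(p)}$, and $f_i-\sigma f_i=2g\chi$. Applying (F1) to $(f_i-\sigma f_i)/p$ shows that $p$ divides $g$. The Pontryagin classes of $P_i$ are divisible by $p$, by (F3). So $p$ divides $a_i$. \hfill$\square$

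\subsection{The lower bound}

Suppose that $\dim_\C F\le n(n-1)/2$. We show that $G$ has a single simple factor and that $F\cong\Gamma_n$. This proves part 1 and the first sentence of part 3.

If some $\Spin(2n)$-factor has $3j<2n+1$, then (\ref{dim}) forces $j=0$ and $F=F_i\cong\Gamma_n$. For $n=4$ the only other possibility is $j=3$. That orbit already has dimension $6$, and triality carries it to $\Gamma_4$.

It remains to exclude the case where $n\ge5$ and every $\Spin(2n)$-factor has $3j\ge2n+1$. If $n\ne8$, the table gives $p(n)<(2n+1)/3\le j$. By Lemmas 1 and 2, $p(n)$ divides every $a_i$, contradicting (\ref{sum}).

If $n=8$, a $\Spin(16)$-factor contributes at least $14$ to $\dim_\C F\le28$, by (\ref{dim}). Non-trivial orbits of $F_4$ and $E_6$ have complex dimension at least $15$ and $16$, so these groups do not occur. Then $3$ divides every $a_i$, again contradicting (\ref{sum}). \hfill$\square$

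\section{The bundle of a minimal model}

The argument here is in the spirit of Duan's study of self-maps of $\Gamma_n$ \cite{Du}, but does not use his results.

Let $n\ge4$ and $G=\Spin(2n)$. After an automorphism, $\lambda$ is a positive multiple of $(1,\dots,1)$. Let $\xi$ be the oriented real bundle of rank $2n$ associated with $P$. Then $Z$ is the bundle of positive orthogonal complex structures on $\xi$. Its tautological complex bundle has Chern roots $y_j$ and Chern polynomial $t(X)=\sum t_jX^j$, with
\[
t_n=\varepsilon u,\qquad t(X)t(-X)=1+\varpi uX^n .
\]
Here $\varepsilon$ is the Euler number of $\xi$, and $\varpi$ is its Pontryagin number up to sign. For odd $n$ we have $\varpi=0$.

Let $Z_0$ be the corresponding bundle for $TS^{2n}$. After deforming $\cE$ to an orthogonal complex structure, we obtain a fibre-preserving map $Z\to Z_0$ that pulls the tautological bundle back to $\cE$. Let $\theta$ be the induced map in cohomology.

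Over $\Z[\frac12]$, the ring $H^*(\Gamma_n)$ is generated by $t_1,\dots,t_{n-1}$ subject to $t(X)t(-X)=1$ \cite{Bo}. The relations of degree less than $n$ express the even $t_j$ through the odd ones. So below degree $n$, the ring $H^*(Z)$ is polynomial on $t_1,t_3,\dots$. For odd $a<n$, write
\[
c_a=c_a(\cE)=\kappa_at_a+\hbox{products}.
\]

\subsection{Every $\kappa_a$ is non-zero}

Let $n$ be even. Regard $D(t)=\sum_{0<a<n}(-1)^at_at_{n-a}$ as a polynomial in the odd generators. It spans the relations of $\Gamma_n$ in degree $n$, and its quadratic part is $-\sum_{a\ \rm odd}t_at_{n-a}$. On $Z$ we have $D(t)=(\varpi-2\varepsilon)u$, and $D(c)=-4u$ by (\ref{E}). Since $D(c)$ vanishes on the fibre, $D(c)=\delta D(t)$ as polynomials, for some number $\delta$. Thus
\begin{equation}\label{delta}
\delta(\varpi-2\varepsilon)=-4,\qquad\kappa_a\kappa_{n-a}=\delta\ne0 .
\end{equation}

Let $n$ be odd. We first show that some $\kappa_a$ is non-zero. Take a prime $p$ dividing $n-2$. It is odd and does not divide $n$. Put $a=n-p+1$. Modulo products, $\cP^1c_a=\pm nc_n$ \cite{BS}. If $\kappa_a=0$, then $c_a$ is a sum of products, and hence so is $c_n=2u$ modulo $p$. This is impossible: $u$ is non-zero and vanishes on the fibre, where there is no relation in degree $n$.

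The Euler class is the only basic invariant of degree $n$, so $\varepsilon\ne0$ by B.1. Thus $H^*(Z;\Q)$ is generated by $t_1,t_3,\dots,t_n$, and we put $\kappa_n=2/\varepsilon$. There is one relation in each even degree $m$ with $n<m\le2n$. Its quadratic part is $-\sum t_at_b$, summed over odd $a,b\le n$ with $a+b=m$.

The $c_a$ satisfy the same relations. Comparing quadratic parts shows that $\kappa_a\kappa_b$ depends only on $a+b$ when $a+b>n$. In particular,
\[
\kappa_a\kappa_n=\kappa_{a+2}\,\kappa_{n-2}\qquad(a=1,3,\dots,n-2).
\]
If $\kappa_{n-2}=0$, all $\kappa_a$ with $a<n$ vanish, which we have excluded. So $\kappa_{n-2}\ne0$, and by descending induction every $\kappa_a$ is non-zero.

\subsection{The characteristic numbers}

It follows that $\theta$ is onto over $\Q$. Both rings are free of rank $2^{n-1}$ over $H^*(S^{2n};\Q)$, so $\theta$ is an isomorphism of algebras over this ring. The group $H^2(Z;\Z)$ is generated by $t_1/2$, and $c_1(\cE)$ is even because $w_2(S^{2n})=0$. So $\kappa_1$ is an integer.

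Consider the trace, over $H^*(S^{2n};\Q)$, of multiplication by $e^{t_1/2}$. It is the sum of the Weyl conjugates of $e^{t_1/2}$, which is the Chern character of the half-spin bundle:
\[
\ch\,\Delta^+(\xi)=2^{n-1}\Big(\prod_j\cosh\frac{y_j}2+\prod_j\sinh\frac{y_j}2\Big).
\]
Its part of degree $n$ is $\frac12(\varepsilon+\gamma_n\varpi)u$. For even $n$, the coefficient comes from $\sum y_j^n=-\frac n2\varpi u$ and the product formula for $\cosh$:
\[
\gamma_n=(-1)^{n/2}\Big(\frac2\pi\Big)^n\sum_{m\ \rm odd}m^{-n}.
\]
Thus $\gamma_4=\frac16$, and $0<|\gamma_n|\le\frac1{15}$ for even $n\ge6$. For odd $n$ put $\gamma_n=0$.

On $Z_0$ the part of degree $n$ is $u$. Since $\theta$ preserves traces,
\[
\kappa_1^n\cdot\tfrac12(\varepsilon+\gamma_n\varpi)=1 .
\]
The second factor is an integer by (F3), so $\kappa_1=\pm1$. For odd $n$ we conclude that $\varepsilon=\pm2$.

For even $n$ we obtain $\varepsilon+\gamma_n\varpi=2$. The top power of $t_1$ on $\Gamma_n$ is non-zero, so the map of fibres has degree $\pm1$. By Poincar\'e duality it induces an automorphism of $H^*(\Gamma_n;\Z)$. Therefore every $\kappa_a$ is $\pm1$, and $\delta=\pm1$ in (\ref{delta}). There are two cases.
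\begin{itemize}
\item If $\delta=1$, then $(1+2\gamma_n)(\varepsilon-2)=0$, so $(\varepsilon,\varpi)=(2,0)$.
\item If $\delta=-1$, then $(1+2\gamma_n)(\varepsilon-2)=-8\gamma_n$. For $n\ge6$ this gives $0<|\varepsilon-2|<1$, which is impossible. For $n=4$ it gives $(\varepsilon,\varpi)=(1,6)$.
\end{itemize}

\subsection{Identification of the bundle}

The bundle $\xi$ is classified by an element of $\pi_{2n-1}(\SO(2n))$. The map to the stable group $\pi_{2n-1}(\SO)$ is onto, and its kernel is generated by $TS^{2n}$, which has Euler number $2$. The stable group is $\Z$ for even $n$, where it is detected by $\varpi$. It is zero for $n\equiv3\pmod4$, and $\Z/2$ for $n\equiv1\pmod4$.

So if $\varepsilon=\pm2$ and $\varpi=0$, then $\xi$ is $TS^{2n}$ up to orientation, with one further possibility when $n\equiv1\pmod4$. Reversing the orientation of $\xi$ amounts to an automorphism of $\Spin(2n)$.

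Finally let $n=4$. Twist the spin frame bundle by the triality automorphism that fixes $\lambda$ and exchanges the other two eight-dimensional representations. The twisted bundle has the same $Z$ and $\cE$, so the computation above applies to it. Its vector bundle is $\Delta^-(TS^8)$, whose Pontryagin number is not zero. It is therefore the bundle with $(\varepsilon,\varpi)=(1,6)$. This completes the proof of Theorem 2. \hfill$\square$

\end{document}
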